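# A short proof of the Dirichlet heat kernel estimates for subordinate diffusions with a diffusive component

Claude

*Autonomous unpublished manuscript*

**Abstract.** J.-M. Wang proved sharp two-sided Dirichlet heat kernel estimates in $C^{1,\alpha}$ open sets for divergence-form diffusions subordinated by a subordinator with positive drift. We give a short proof under weaker hypotheses. The only heat kernel estimates we quote concern the diffusion itself. A bound on the overshoot of the subordinator controls the survival probability, and an iteration of the Chapman–Kolmogorov equation then gives the full upper bound.

## 1. The theorem

Let $d\ge1$. Let $A(x)$ be a symmetric matrix function on $\mathbb R^d$ with
$$\lambda_0^{-1}I\le A(x)\le\lambda_0I,\qquad \sum_{i,j}|a_{ij}(x)-a_{ij}(y)|\le\ell(|x-y|),$$
where $\ell$ is continuous and increasing and $\int_0^1\ell(s)s^{-1}ds<\infty$. Let $X$ be the diffusion with generator $\frac12\operatorname{div}(A\nabla)$. Let $S$ be an independent subordinator with Laplace exponent $\lambda+\phi(\lambda)$, where
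$$\phi(\lambda)=\int_{(0,\infty)}(1-e^{-\lambda s})\,\mu(ds),\qquad \int(1\wedge s)\,\mu(ds)<\infty .$$
Put $Y_t=X_{S_t}$ and $H(\lambda)=\phi(\lambda)-\lambda\phi'(\lambda)$.

Let $D$ be a $C^{1,\alpha}$ open set, $0<\alpha\le1$, with characteristics $R_0\le1\le\Lambda_0$. This means that each $z\in\partial D$ is the origin of an orthonormal coordinate system in which
$$D\cap B(0,R_0)=\{(\tilde y,y_d)\in B(0,R_0):y_d>\Gamma(\tilde y)\}.$$
Here $\Gamma(0)=0$, $\nabla\Gamma(0)=0$, and both the supremum norm and the $\alpha$-Hölder seminorm of $\nabla\Gamma$ are at most $\Lambda_0$. For $d=1$, read $\Gamma=0$. The set $D$ may be unbounded or disconnected.

Let $p_D$ be the transition density of $Y$ killed on leaving $D$. Define
$$\delta(x)=\operatorname{dist}(x,D^c),\qquad w_t(x)=1\wedge\frac{\delta(x)}{\sqrt t},$$
$$k_b(t,r)=t^{-d/2}\wedge\Big(t^{-d/2}e^{-br^2/t}+\frac{tH(r^{-2})}{r^d}\Big),$$
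$$k_{b,c}(t,r)=t^{-d/2}\wedge\Big(t^{-d/2}e^{-br^2/t}+\frac{tH(r^{-2})}{r^d}+\phi^{-1}(1/t)^{d/2}e^{-cr^2\phi^{-1}(1/t)}\Big).$$
Both functions equal $t^{-d/2}$ at $r=0$.

For $a\ge0$, say that $(W_a)$ holds if $\mu\neq0$ and there are $0<\gamma\le\beta<2$ and $C\ge1$ such that
$$C^{-1}K^\gamma\le H(K\lambda)/H(\lambda)\le CK^\beta\qquad(K\ge1,\ \lambda>a).$$
In that case $\phi\ge H$ is unbounded, so $\phi^{-1}$ is defined. The lower bounds use the following hypothesis.

**(S)** Either $(W_0)$ holds, or $D$ is bounded and $(W_a)$ holds for some $a>0$.

We call $(d,\lambda_0,\ell,\phi,\alpha,R_0,\Lambda_0)$ *the data*.

**Theorem 1.** *Let $T>0$.*

*(i) For every $\mu$, and all $t\le T$ and $x,y\in D$,*
$$p_D(t,x,y)\le C_1\,w_t(x)w_t(y)\,k_{b_U}(t,|x-y|).$$

*(ii) If (S) holds, then for all $t\le T$ and $x,y\in D$,*
$$p_D(t,x,y)\ge C_2\,w_t(x)w_t(y)\,k_{b_L,a_L}(t,|x-y|).$$

*(iii) If (S) holds and $D$ is bounded, then for all $t>T$ and $x,y\in D$,*
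$$C_3^{-1}e^{-\lambda_1t}\delta(x)\delta(y)\le p_D(t,x,y)\le C_3e^{-\lambda_1t}\delta(x)\delta(y),$$
*where $-\lambda_1<0$ is the largest eigenvalue of the generator of the killed process.*

*All the constants are positive. The exponent $b_U$ depends only on $d$ and $\lambda_0$, and $a_L,b_L$ depend only on the data. The $C_i$ depend only on the data and $T$, except that $C_3$, and $C_2$ when $(W_0)$ fails, also depend on $\operatorname{diam}D$.*

### Earlier results

For Brownian $X$ and $C^{1,1}$ sets, estimates of this kind are due to Chen, Kim and Song [4, 5]. Bae and Kim [2], building on Mimica [11], obtained the form above in that setting.

The best previous result for Dini coefficients and $C^{1,\alpha}$ sets is the main theorem of Wang [13], whose proof is the only one I know. It gives (i), with $k_{b_U,a_U}$ in place of $k_{b_U}$, together with (ii) and (iii). It assumes (S) and also the following:

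- $\mu$ has a completely monotone density.
- For some $a>0$, $(W_a)$ holds with $\beta<1$, or with $\beta=1$ and $\gamma>1/2$.
- For (ii), the path distance in each component of $D$ is comparable to the Euclidean distance.

Since $k_b\le k_{b,c}$, Theorem 1 contains Wang's theorem. The dependence of $C_2$ on $\operatorname{diam}D$ is not displayed in [13], but it cannot be avoided; see Remark 7.

### What is new

The main contribution is the proof. The argument in [13] passes through Green function estimates, a series for mean exit times, capacity estimates, a Harnack inequality and the Bass–Burdzy box method. It also imports heat kernel and Green function estimates for subordinate Brownian motion from [2]. We use none of these. The boundary analysis is replaced by Lemmas 3 and 5, and the whole-space bound we need is proved in a few lines.

The statement also improves. The three extra assumptions above are removed, and the upper bound holds for every subordinator with drift $1$.

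## 2. Facts about the diffusion

Fix $T$. Constants implied by $\lesssim$ and $\asymp$ depend on the data and $T$. Write $q$ and $p$ for the transition densities of $X$ and $Y$, and $q_V$ for that of $X$ killed on leaving $V$. Let $\eta$ be the exit time of $X$ from $D$.

We quote two estimates, both of which are also used in [13].

**Aronson's estimate [1].** The kernel $q$ is continuous, and there is $\kappa=\kappa(d,\lambda_0)$ such that for all $t>0$ and $x,y\in\mathbb R^d$,
$$\kappa^{-1}t^{-d/2}e^{-\kappa|x-y|^2/t}\le q(t,x,y)\le\kappa t^{-d/2}e^{-|x-y|^2/(\kappa t)}.\tag{1}$$

**Cho's estimate ([6]; see also [7]).** Let $V$ be a bounded smooth domain and $w_t^V(x)=1\wedge(\operatorname{dist}(x,V^c)/\sqrt t)$. There is $C=C(V,\lambda_0,\ell,T)$ such that for $t\le T$ and $x,y\in V$,
$$C^{-1}e^{-C|x-y|^2/t}\le\frac{t^{d/2}q_V(t,x,y)}{w_t^V(x)w_t^V(y)}\le Ce^{-|x-y|^2/(Ct)}.\tag{2}$$

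Since $S_t\ge t$, (1) gives
$$p_D(t,x,y)\le p(t,x,y)=\mathbb E\,q(S_t,x,y)\le\kappa t^{-d/2}.\tag{3}$$
Both $X$ and $Y$ are Feller and strong Feller. As usual (compare [8, Chapter 2]), we take the versions of $q_D$ and $p_D$ that are symmetric, continuous on $D$ in each space variable, zero off $D$, and satisfy the Chapman–Kolmogorov equation.

The first lemma is a routine localization of (2).

**Lemma 2.** *There are $C_0\ge1$, $r_0\in(0,1)$ and $b_L,c_0>0$, depending only on the data, with the following properties.*

*(a) $\mathbb P_x(\eta>t)\le C_0\,\delta(x)/\sqrt t$ for $x\in D$ and $t\le1$.*

*(b) $q_D(t,x,y)\gtrsim w_t(x)w_t(y)\,t^{-d/2}e^{-b_L|x-y|^2/t}$ for $t\le T$ and $|x-y|\le r_0$.*

*(c) For $x\in D$ and $\rho\le r_0$, the set $D\cap B(x,\rho)$ contains a ball of radius $c_0\rho$.*

*Proof.* Put $L=1+\Lambda_0$, $R=R_0/(4L)$ and $r_0=R/(3L)$. If $\delta(x)\ge2r_0$, then (a) and (c) are trivial, and (b) follows from (2) for $B(x,2r_0)$.

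Otherwise, use the coordinates at a boundary point nearest to $x$, and set $\Phi(y)=(\tilde y,y_d-\Gamma(\tilde y))$. This map preserves volume and is $L$-bi-Lipschitz. So $\hat X=\Phi(X)$ is the diffusion with matrix $(\Phi'A\Phi'^{\top})\circ\Phi^{-1}$, whose ellipticity constant and Dini modulus are controlled by the data. Thus (2) applies to $\hat X$.

Write $B_s^+=B(0,s)\cap\{y_d>0\}$. Then $\Phi(D)\cap B(0,4R)=B_{4R}^+$ and $|\Phi(x)|\le L\delta(x)<R$. This gives (c).

For (b), fix a smooth domain $V$ with $B_{2R}^+\subset V\subset B_{4R}^+$. If $y\in D$ and $|x-y|\le r_0$, then $\Phi(x),\Phi(y)\in B_R^+$. There the distances to $V^c$ and to $\Phi(D)^c$ agree. So (b) follows from (2) and domain monotonicity. In both cases the exponent obtained for $T=1$ works for every $T$, because $|x-y|^2/t\le1$ when $t\ge1$.

For (a), take instead $V=B(0,3R)\setminus\overline B(-\frac R2e_d,\frac R2)$; when $d=1$, apply (2) to its components. Let $\eta_V$ and $\zeta$ be the exit times of $\hat X$ from $V$ and from $B(0,2R)$. Since $0\notin V$, integrating (2) gives
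$$\mathbb P_x(\eta_V>t)\le C\delta(x)/\sqrt t .$$
Also $\{\eta>t\}\subset\{\eta_V>t\wedge\zeta\}$. Started at a point $z$ with $|z|=2R$, the process $\hat X$ stays in $B(z,R)\subset V$ for one unit of time with probability at least some $c>0$, by (2). The strong Markov property therefore gives
$$\mathbb P_x(\eta_V>t)\ge c\,\mathbb P_x(\eta_V>t\wedge\zeta)\ge c\,\mathbb P_x(\eta>t).\qquad\square$$

By (1), we may enlarge $C_0$ so that also
$$\mathbb E_z|X_s-z|\le C_0\sqrt s\qquad(z\in\mathbb R^d,\ s>0).\tag{4}$$

## 3. The survival probability

Put $u_t(x)=\mathbb P_x(Y_v\in D\text{ for all }v\in[0,t])$. This function vanishes off $D$.

The process $Y$ can survive the exit of $X$ only if $S$ jumps over $\eta$. We restart $Y$ at that moment. This is the resurrection of Song and Vondraček [12], which Wang also uses. The new point is to estimate it through the overshoot of $S$, so that no Green function or jump kernel of $Y$ appears.

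For a level $l>0$, let $\sigma_l=\inf\{v:S_v\ge l\}$ and $O_l=S_{\sigma_l}-l$. Note that $\sigma_l\le l$. If $f$ is nondecreasing on $[0,\infty)$ and $f(0)=0$, then
$$\mathbb Ef(O_l)\le\int f(s)\,(s\wedge l)\,\mu(ds).\tag{5}$$
Indeed,
$$f(O_l)\le\sum_vf(\Delta S_v)\,\mathbf 1\{l-\Delta S_v<S_{v-}\le l\}.$$
By the compensation formula [3], the mean of this sum is $\int f(s)\,\mathbb E\,\mathrm{Leb}\{v:l-s<S_v\le l\}\,\mu(ds)$. Since $S$ starts at $0$ and increases at speed at least $1$, it spends time at most $s\wedge l$ in $(l-s,l]$. This proves (5).

**Lemma 3.** *For $t\le T$ and $x\in\mathbb R^d$, we have $u_t(x)\lesssim w_t(x)$.*

*Proof.* By dominated convergence, choose $t_0\in(0,1]$ with
$$\int(s\wedge t_0)\,\mu(ds)\le\frac1{8C_0^2}.$$
Put $M=4C_0$. We prove by induction on $n$ that
$$u_t(x)\le Mw_t(x)+2^{-n}\qquad(x\in\mathbb R^d,\ t\le t_0).\tag{6}$$
This suffices: let $n\to\infty$, and use $u_t\le u_{t_0}$ for $t_0<t\le T$.

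The case $n=0$ is trivial. Assume (6), and fix $x\in D$ and $t\le t_0/2$. On $\{\eta\le t\}$ put $\sigma=\sigma_\eta\le t$ and $O=O_\eta$. On this event, survival up to time $2t$ requires $Y$ to stay in $D$ during $[\sigma,\sigma+t]$. Hence
$$u_{2t}(x)\le\mathbb P_x(\eta>t)+\mathbb E_x[g(X_\eta,O);\,\eta\le t],\qquad g(z,s):=\mathbb E_zu_t(X_s).\tag{7}$$
To justify the last term, condition first on $X$. Then $\sigma$ is a stopping time of $S$, so $S_{\sigma+\cdot}-S_\sigma$ is a copy of $S$ independent of $(X,O)$. Integrate out this copy, and then condition on $S$. Now $O$ is a function of $\eta$, and the strong Markov property of $X$ at $\eta$ gives (7).

Let $z\notin D$. Then $g(z,0)=0$. For $s>0$, the inequality $\delta(X_s)\le|X_s-z|$, together with (4) and (6), gives
$$g(z,s)\le f(s):=MC_0\sqrt{(s\wedge t)/t}+2^{-n}.$$
Set $f(0)=0$. Since $X_\eta\notin D$ and $\eta$ is independent of $S$, (5) bounds the last term of (7) by
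$$\int f(s)\,\mathbb E_x[\eta\wedge s\wedge t]\,\mu(ds).$$
Integrating Lemma 2(a) in time gives
$$\mathbb E_x[\eta\wedge s\wedge t]\le\min\{2C_0\delta(x)\sqrt{s\wedge t},\ s\wedge t\}.$$
Use the first bound for the first term of $f$, and the second bound for the second term. We obtain
$$u_{2t}(x)\le\frac{C_0\delta(x)}{\sqrt t}+\Big(\frac{2MC_0^2\,\delta(x)}{\sqrt t}+2^{-n}\Big)\int(s\wedge t)\,\mu(ds)\le\frac{M\delta(x)}{2\sqrt t}+2^{-n-1}.$$
Since also $u_{2t}\le1\le M$, this proves (6) for $n+1$. $\square$

## 4. The upper bound

Put
$$h(r)=\int\Big(1\wedge\frac{s^2}{r^4}\Big)\mu(ds),\qquad F_b(t,r)=r^{-d}\big(e^{-br^2/t}+t\,h(r)\big).$$
Since $1-(1+v)e^{-v}\asymp1\wedge v^2$, we have $h(r)\asymp H(r^{-2})$ with absolute constants. Clearly $h$ is nonincreasing and $r^4h(r)$ is nondecreasing.

**Lemma 4.** *There is $b_0=b_0(d,\lambda_0)>0$ such that $p(t,x,y)\lesssim F_{b_0}(t,r)$ whenever $t\le T$ and $|x-y|\ge r>0$.*

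*Proof.* By (1), $p(t,x,y)\lesssim r^{-d}\,\mathbb Ee^{-cr^2/S_t}$ with $c=1/(2\kappa)$. Let $S'$ be $S$ with its jumps larger than $r^2$ removed. Then
$$\mathbb P(S_t\ne S_t')\le th(r),\qquad\operatorname{Var}S_t'=t\int_{(0,r^2]}s^2\mu(ds)\le tr^4h(r).$$
Fix $s_0>0$ with $\int_{(0,s_0]}s\,\mu(ds)\le1$. By the Cauchy–Schwarz inequality,
$$\mathbb ES_t'\le2t+t\big(\mu(s_0,\infty)\,r^4h(r)\big)^{1/2}.$$
So $Z=(S_t'-2t)^+$ satisfies $\mathbb EZ^2\lesssim tr^4h(r)$. Since $S_t'\le\max(4t,2Z)$ and $e^{-1/v}\le v^2$,
$$e^{-cr^2/S_t'}\le e^{-cr^2/(4t)}+\frac{4Z^2}{c^2r^4}.$$
Take expectations and put $b_0=c/4$. $\square$

The next lemma inserts the boundary factor. It uses a geometric iteration in time and space, in the spirit of Grigor'yan [10].

**Lemma 5.** *There is $b_1=b_1(d,\lambda_0)>0$ such that $p_D(t,x,y)\lesssim w_t(x)F_{b_1}(t,r)$ whenever $t\le T$ and $|x-y|\ge r\ge\sqrt t$.*

*Proof.* Define $\theta\in(\frac12,1)$ by $\theta^{d+4}=2^{-1/4}$, and put $b_1=b_0(1-\theta)^2$. Fix $x,t,r$ and set
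$$t_n=2^{-n}t,\qquad r_n=\theta^nr,$$
$$m_n=\sup_{|y-x|\ge r_n}p_D(t_n,x,y),\qquad \varepsilon_n=F_{b_0}(t_{n+1},r_n-r_{n+1}).$$
For $|y-x|\ge r_n$, write
$$p_D(t_n,x,y)=\int p_D(t_{n+1},x,z)\,p_D(t_{n+1},z,y)\,dz.$$
The region $|z-x|\ge r_{n+1}$ contributes at most $m_{n+1}$, because $\int p_D(t_{n+1},z,y)\,dz\le1$ by symmetry. In the remaining region $|z-y|\ge r_n-r_{n+1}$, so by Lemma 4 it contributes at most $Cu_{t_{n+1}}(x)\,\varepsilon_n$. By Lemma 3,
$$m_n\le m_{n+1}+C\,2^{n/2}w_t(x)\,\varepsilon_n.\tag{8}$$

We now bound $\varepsilon_n$. Put $\xi_n=(2\theta^2)^n\ge1$. Since $r^2/t\ge1$, the exponential in $\varepsilon_n$ is
$$e^{-2b_1\xi_nr^2/t}\le e^{-b_1\xi_n}e^{-b_1r^2/t}\lesssim(2\theta^2)^{-n}e^{-b_1r^2/t}.$$
Since $r^4h(r)$ is nondecreasing, $t_{n+1}h(r_n-r_{n+1})\lesssim(2\theta^4)^{-n}\,th(r)$. Therefore
$$\varepsilon_n\lesssim(2\theta^{d+4})^{-n}F_{b_1}(t,r)=2^{-3n/4}F_{b_1}(t,r).$$
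Finally, $r_{n+1}\ge r_n-r_{n+1}$, so Lemma 4 gives $m_{n+1}\lesssim\varepsilon_n\to0$. Summing (8) yields
$$m_0\lesssim w_t(x)F_{b_1}(t,r)\sum_{n\ge0}2^{-n/4}.\qquad\square$$

**Proof of Theorem 1(i).** Put $r=|x-y|$ and $b_U=b_1/2$. Split $[0,t]$ into three equal parts. By symmetry, (3) and Lemma 3,
$$p_D(t,x,y)\le u_{t/3}(x)\,\kappa(t/3)^{-d/2}\,u_{t/3}(y)\lesssim w_t(x)w_t(y)\,t^{-d/2}.\tag{9}$$
This settles the case $r\le2\sqrt t$.

Let $r>2\sqrt t$, and write $p_D(t,x,y)=\int p_D(t/2,x,z)\,p_D(t/2,y,z)\,dz$. Every $z$ is at distance at least $r/2$ from $x$ or from $y$. Bound the corresponding factor by Lemma 5 and integrate the other factor. By Lemma 3,
$$p_D(t,x,y)\lesssim\big(w_t(x)u_{t/2}(y)+w_t(y)u_{t/2}(x)\big)F_{b_1}(t/2,r/2)\lesssim w_t(x)w_t(y)F_{b_U}(t,r).$$
Since $r^{-d}\le t^{-d/2}$, this and (9) prove (i). $\square$

## 5. The lower bound

Assume (S). In this section, if $(W_0)$ fails, constants may also depend on $\operatorname{diam}D$. As in [5], we consider two ways for $Y$ to survive: $X$ never leaves $D$, or there is one long jump. We read both directly from the subordinator.

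**Lemma 6.** *There is $K\ge1$ such that $\mu([r^2/K,Kr^2])\ge h(r)/2$ for all real $r$ with $0<r\le\operatorname{diam}D$.*

*Proof.* Splitting the integral that defines $h$ into three parts gives
$$h(r)\le K^{-2}h(r/\sqrt K)+\mu([r^2/K,Kr^2])+h(\sqrt K\,r).$$
If $aKr^2<1$, then $(W_a)$ bounds the sum of the first and last terms by $C(K^{\beta-2}+K^{-\gamma})h(r)$. Fix $K$ so large that this is at most $h(r)/2$. If $a=0$, we are done.

If $a>0$, we have the claim for $r\le r_*:=(2aK)^{-1/2}$. If $\operatorname{diam}D>r_*$, replace $K$ by $K(\operatorname{diam}D/r_*)^2$. For $r_*<r\le\operatorname{diam}D$, the new interval contains the old interval for $r_*$, and $h(r_*)\ge h(r)$. $\square$

**Proof of Theorem 1(ii).** Put $r=|x-y|$ and $\rho=\sqrt t\wedge r_0$, so that $\rho\asymp\sqrt t$. Since $v\mapsto1\wedge v$ is subadditive, for $N>1$ and $t\le T$ we have
$$\mathbb P(S_t>Nt)\le\mathbb E\Big[1\wedge\frac{S_t-t}{(N-1)t}\Big]\le\int\Big(T\wedge\frac s{N-1}\Big)\mu(ds).$$
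Fix $N$ so that the right side is at most $1/2$. We use Lemma 2(b) with $NT$ in place of $T$.

Steps 1 and 2 each compare two measures, which gives an inequality between densities at almost every endpoint. The inequality extends to every endpoint in $D$ by continuity of $p_D(t,x,\cdot)$ and Fatou's lemma.

*Step 1: no exit.* If $X$ stays in $D$ up to time $S_t$, then $Y$ stays in $D$ up to time $t$. So $p_D(t,x,y)\ge\mathbb E\,q_D(S_t,x,y)$. With probability at least $1/2$ we have $t\le S_t\le Nt$, and Lemma 2(b) gives
$$p_D(t,x,y)\gtrsim w_t(x)w_t(y)\,t^{-d/2}e^{-b_Lr^2/t}\qquad(r\le r_0).\tag{10}$$

*Step 2: one jump.* Let $r\ge\rho$ and $I=[r^2/K,Kr^2]$. Then
$$t\mu(I)\le tK\rho^{-2}\int(1\wedge s)\,\mu(ds)\lesssim1.$$
Let $S'$ be $S$ with its jumps of size in $I$ removed. Let $G$ be the event that $S_t'\le Nt$, that $S$ has exactly one jump of size in $I$ during $[0,t]$, and that the time $v$ of this jump lies in $[t/3,2t/3]$. By independence and Lemma 6,
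$$\mathbb P(G)\ge\tfrac12\cdot\tfrac t3\,\mu(I)e^{-t\mu(I)}\gtrsim t\,h(r).$$

On $G$ put $s_1=S_{v-}$, $s_2=\Delta S_v$ and $s_3=S_t-S_v$. Then $s_1,s_3\in[t/3,Nt]$ and $s_2\in I$. The process $Y$ survives if $X$ stays in $D$ during $[0,S_{v-}]$ and during $[S_v,S_t]$. Hence
$$p_D(t,x,y)\ge\mathbb E\Big[\iint q_D(s_1,x,z)\,q(s_2,z,z')\,q_D(s_3,z',y)\,dz\,dz';\ G\Big].$$
Restrict the integral to $z\in B(x,\rho)$ and $z'\in B(y,\rho)$. Then $|z-z'|\le3r$, so $q(s_2,z,z')\gtrsim r^{-d}$ by (1). By Lemma 2(b) and (c),
$$\int_{B(x,\rho)}q_D(s_1,x,z)\,dz\gtrsim w_t(x)\,t^{-d/2}\int_{B(x,\rho)}w_t(z)\,dz\gtrsim w_t(x),$$
and the same holds at $y$. Thus
$$p_D(t,x,y)\gtrsim w_t(x)w_t(y)\,t\,h(r)r^{-d}\qquad(r\ge\rho).\tag{11}$$

*Step 3: combining the bounds.* For $r\ge r_0$ we have $h(r)\ge r_0^4h(r_0)\,r^{-4}$, and hence
$$t^{-d/2}e^{-b_Lr^2/t}\lesssim t^2r^{-d-4}\lesssim t\,h(r)r^{-d}.\tag{12}$$
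Use (10) for $r\le\rho$, (10) and (11) for $\rho<r\le r_0$, and (11) and (12) for $r>r_0$. In every case
$$p_D(t,x,y)\gtrsim w_t(x)w_t(y)\,k_{b_L}(t,r).$$

It remains to show that $k_{b_L,a_L}\lesssim k_{b_L}$ for $a_L=2b_L/\phi^{-1}(1)$. This is clear when $r\le\sqrt t$. Let $r>\sqrt t$ and $\lambda=\phi^{-1}(1/t)$.

If $t\le1$, then $\lambda\ge\phi^{-1}(1)/t$, because $\phi^{-1}$ is convex and vanishes at $0$. So
$$\lambda^{d/2}e^{-a_Lr^2\lambda}\lesssim r^{-d}e^{-a_Lr^2\lambda/2}\le t^{-d/2}e^{-b_Lr^2/t}.$$
If $1<t\le T$, then $\lambda\asymp1$ and $r>1$. So, by (12),
$$\lambda^{d/2}e^{-a_Lr^2\lambda}\lesssim r^{-d-4}\lesssim t\,h(r)r^{-d}.\qquad\square$$

## 6. Large times

**Proof of Theorem 1(iii).** This is the standard ground state argument; compare [9]. Constants may now depend on $\operatorname{diam}D$. Parts (i) and (ii) at time $T$ give
$$p_D(T,x,y)\asymp\delta(x)\delta(y).\tag{13}$$
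The killed semigroup $P_t^D$ on $L^2(D)$ is self-adjoint and positivity preserving, and it is compact by (3). So there is $\psi\ge0$ with $\|\psi\|_2=1$ and $P_t^D\psi=e^{-\lambda_1t}\psi$. By (13),
$$\psi=e^{\lambda_1T}P_T^D\psi\asymp e^{\lambda_1T}\langle\delta,\psi\rangle\,\delta .$$
Lemma 2(c) and the boundedness of $D$ give $\|\delta\|_2\asymp1$. Taking norms shows that $e^{\lambda_1T}\langle\delta,\psi\rangle\asymp1$. Hence $\psi\asymp\delta$, and then $e^{\lambda_1T}\asymp1$. For $t>T$,
$$p_D(t,x,y)=\int p_D(t-T,x,z)\,p_D(T,z,y)\,dz\asymp\delta(y)\,P_{t-T}^D\psi(x)\asymp e^{-\lambda_1t}\delta(x)\delta(y).$$
Letting $t\to\infty$ in (3) shows that $\lambda_1>0$. $\square$

**Remark 7.** Without $(W_0)$, the constant $C_2$ cannot in general be independent of $\operatorname{diam}D$, even under the hypotheses of [13]. Let $X$ be Brownian motion and $\phi(\lambda)=\sqrt{1+\lambda}-1$, so that $H(\lambda)\asymp\lambda^2\wedge\lambda^{1/2}$. The balls $B(0,n)$, $n\ge2$, are convex and have common characteristics. If (ii) held uniformly in $n$, then $p(1,0,y)\ge c|y|^{-d-4}$ for all $|y|\ge1$. This contradicts $\mathbb E_0|Y_1|^4=d(d+2)\,\mathbb ES_1^2<\infty$.
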